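\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vS}{\vec{\mathcal{S}}}
\newcommand{\vR}{\vec{\mathcal{R}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{The dyadic Riesz vector: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domelevo and Petermichl stated two upper bounds with constant one for
functions with values in a Banach space: the $L^p$ norm of a Riesz transform
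is at most that of its dyadic model, and the same holds for the Riesz vector.
We give a short proof of the first bound, from one random walk in the disc.
The second bound is false: in dimension $d$ the ratio of the two norms can
exceed a multiple of $\sqrt{\log d}$. We replace it by a bound that is free
of dimension, with a constant depending on the space.
\end{abstract}

\section{Introduction}

Fix a Banach space $X$ and an exponent $1<p<\infty$. We compare the Riesz
transforms $\cR_1,\dots,\cR_d$ on $L^p(\R^d,X)$ with the dyadic Riesz
transforms $\cS_1,\dots,\cS_d$ on $L^p([0,1),X)$, whose definition is recalled
below. The vectors $\vR f=(\cR_jf)_j$ and $\vS F=(\cS_jF)_j$ take their values
in $\ell^2(X)$, the space $X^d$ with the norm $(\sum_j|x_j|_X^2)^{1/2}$.

\textsc{Domelevo} and \textsc{Petermichl} proved in \cite{DP3,DP4} that the
norm of the Hilbert transform $\cH$ is at most that of the dyadic Hilbert
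transform. In \cite{DP1} they bounded $\vS$ linearly by $\vR$. The two main
theorems of \cite{DP2} go in the other direction and assert, for all UMD
spaces $X$, that
\begin{equation}\label{eq:claims}
 \text{(a)}\quad \|\cR_j\|_{p\to p}\le\|\cS_j\|_{p\to p},
 \qquad\qquad
 \text{(b)}\quad \|\vR\|_{p\to p}\le\|\vS\|_{p\to p}.
\end{equation}
We prove (a) in full. We do not prove (b), because it is false. We give a
substitute and a counterexample instead.

\begin{theorem}[Upper bound for a single Riesz transform]\label{T:single}
For all $X$, $p$, $d$ and $1\le j\le d$,
\[ \|\cR_j\|_{p\to p}\le\|\cH\|_{p\to p}\le\|\cS_j\|_{p\to p}. \]
\end{theorem}

\begin{theorem}[Upper bound for the Riesz vector]\label{T:vector}
Let $q=\max(2,p')$. For all $X$, $p$ and $d$,
\[ \|\vR\|_{p\to p}\le\sqrt{\pi/2}\,
   \min\big(\sqrt d,\ \sqrt q\,\|\cH\|_{p\to p}\big)\,\|\vS\|_{p\to p}. \]
In particular $\|\vR\|_{p\to p}\le\sqrt{\pi q/2}\,\|\vS\|_{p\to p}^2$.
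\end{theorem}

\begin{theorem}[Failure of the linear bound]\label{T:counter}
For every $d\ge16$ there is a finite dimensional space $X$ such that, for all
$1<p<\infty$,
\[ \|\vR\|_{p\to p}\ge c_p\sqrt{\log d}\;\|\vS\|_{p\to p}, \]
where $c_p>0$ depends only on $p$.
\end{theorem}

Finite dimensional spaces are UMD. Hence (b) fails for each $p$ once $d$ is
large, and no constant depending only on $p$ repairs it. We do not decide (b)
for small $d\ge2$, nor the exact growth of the best constant, which lies
between $\sqrt{\log d}$ and $\sqrt d$ up to factors depending on $p$.

The gap in \cite{DP2} is in the final proof. There $\cS_j$ is applied to a
martingale $M^{(j),f}$ that changes with $j$, since each direction has its own
vertical walk. The norm of $\vS$ only controls the $d$ transforms of one and
the same function.

The proofs in \cite{DP2,DP3,DP4} show that sampled dyadic walks converge to
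Brownian motion. Our proof of Theorem~\ref{T:single} needs no limiting
process for the walk, for three reasons: (i) rotations reduce the problem to
the circle; (ii) a walk that slows down near the circle ends exactly on it,
without being stopped; (iii) an average over rotations of the circle makes the
law of the endpoint irrelevant. The argument consists of Lemma~\ref{L:walk}
and Section~\ref{S:single}. For $d=1$ it also reproves the upper bound of
\cite{DP3,DP4}.

\paragraph{Dyadic system.}
We regard $I_0=[0,1)$ as a probability space. Let $\cD_k$ be the family of its
dyadic subintervals of length $2^{-k}$. An interval $I$ has left and right
halves $I_-$ and $I_+$, and Haar function
$h_I=|I|^{-1/2}(\mathbf 1_{I_+}-\mathbf 1_{I_-})$. The tosses
$\eps_k=\sum_{I\in\cD_k}|I|^{1/2}h_I$, $k\ge0$, are independent uniform signs.
As in \cite{DP2,DP3}, we split them into
\[ \eps_k^\pm=\mathbf 1_{\{\eps_{k-1}=\pm1\}}\,\eps_k,\qquad k\ge1. \]

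\paragraph{Dyadic Riesz transforms.}
The operator $\cS_j$ maps $h_{I_\pm}$ to $\pm h_{I_\mp}$ whenever
$I_\pm\in\cD_k$ with $k\ge1$ and $k\equiv j \pmod d$. It annihilates constants
and all other Haar functions. For such $k$, and any function $\varphi$ of
$\eps_0,\dots,\eps_{k-2}$, the definition reads
\begin{equation}\label{eq:CR}
 \cS_j(\varphi\,\eps_k^\pm)=\pm\varphi\,\eps_k^\mp .
\end{equation}
This is the dyadic Cauchy--Riemann relation of \cite{DP2,DP3}. On scalar $L^2$
we have $\cS_j^*=-\cS_j$. Moreover $\vS$ and all the sums
$\sum_j\sigma_j\cS_j$ with $\sigma_j=\pm1$ are contractions there.

\paragraph{Representation of Riesz transforms by rotations.}
The symbol of $\cR_j$ is $-\ii\xi_j/|\xi|$. For $\gamma\in\R^d\setminus\{0\}$
let $\cH_\gamma$ have the symbol $-\ii\sgn(\gamma\cdot\xi)$. This is the
Hilbert transform along the lines parallel to $\gamma$, so
$\|\cH_\gamma\|_{p\to p}\le\|\cH\|_{p\to p}$ by Fubini's theorem. If $\gamma$
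is a standard Gaussian vector, splitting it along $\xi$ and $\xi^\perp$ gives
$\E[\gamma\sgn(\gamma\cdot\xi)]=\sqrt{2/\pi}\,\xi/|\xi|$. Thus, for Schwartz
functions $f$ with finite dimensional range,
\begin{equation}\label{eq:rot}
 \cR_jf(x)=\sqrt{\pi/2}\;\E\big[\gamma_j\,\cH_\gamma f(x)\big].
\end{equation}
This is the method of rotations of \textsc{Calder\'on} and \textsc{Zygmund}
\cite{CZ}, in the Gaussian form of \textsc{Pisier} \cite{Pi}. The first
inequality of Theorem~\ref{T:single} is a known consequence, see
\textsc{Iwaniec} and \textsc{Martin} \cite{IM}. The proof of
Theorem~\ref{T:vector} follows the scheme of \cite{Pi}.

\paragraph{Notation and functional setting.}
Banach spaces are real, and a complex space is regarded as a real one. Scalar
operators act on $X$-valued functions by tensor extension. Step functions are
always dyadic, $p'=p/(p-1)$, and $C$ is an absolute constant that may change
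from line to line.

We identify $\T=\R/\mathbb Z$ with the unit circle. On $\T$ and $\T^d$, the
operators $\cH$ and $\vR$ keep their symbols at the nonzero integer
frequencies and annihilate constants. We use two classical transference facts,
valid for every $X$; see \cite{dL} and \cite[Section 5.7]{HNVW}.
\begin{itemize}
\item[(T1)] The norm of $\cH$ on $L^p(\R,X)$ is at most its norm on
$L^p(\T,X)$.
\item[(T2)] The norm of $\vR$ on the mean zero functions of $L^p(\T^d,X)$ is
at most its norm on $L^p(\R^d,X)$.
\end{itemize}
For (T1) one periodizes a test function with a long period and applies Fatou's
lemma. For (T2) one multiplies a trigonometric polynomial by $\chi(\eta x)$,
with $\hat\chi\in C_c^\infty$, and lets $\eta\to0$.

\section{Discrete random walks and martingales}

On the circle, $\cH z^k=-\ii z^k$ for $k\ge1$. We construct a unimodular
function on $I_0$ whose powers almost satisfy the same relation for $\cS_j$.
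The walk we use is a four point relative of the walk on spheres of
\textsc{Muller} \cite{Mu}.

\begin{lemma}\label{L:walk}
Let $1\le j\le d$ and $0<\delta<1$. There is $Z:I_0\to\mathbb C$ with $|Z|=1$
almost everywhere and
\[ \|\cS_j(Z^k)+\ii Z^k\|_2\le C_k\,\delta\qquad(k\ge1), \]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
For $m\ge1$ put $k_m=j+2d(m-1)$ and
$\zeta_m=\eps^+_{k_m}+\ii\eps^-_{k_m}$. These variables use disjoint pairs of
tosses, so they are independent and uniform on $\{\pm1,\pm\ii\}$. By
\eqref{eq:CR},
\begin{equation}\label{eq:eigen}
 \cS_j(\varphi\,\zeta_m)=-\ii\,\varphi\,\zeta_m
 \quad\text{for every function $\varphi$ of }\zeta_1,\dots,\zeta_{m-1}.
\end{equation}
Define
\[ Z_0=0,\qquad Z_m=Z_{m-1}+\dd Z_m,\qquad
   \dd Z_m=\delta\,(1-|Z_{m-1}|)\,\zeta_m . \]
This martingale stays in the unit disc, so it converges almost surely and in
$L^2$ to some $Z$. Its increments tend to zero, which forces $|Z|=1$.

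Let $A=\sum_m|\dd Z_m|^2$. Given $\zeta_1,\dots,\zeta_{m-1}$, the number
$|\dd Z_m|$ is known, and $\sum_{l\ge m}|\dd Z_l|^2$ has conditional mean
$1-|Z_{m-1}|^2\le1$. Hence $\E A=1$ and
\[ \E A^2\le2\sum_m\E\Big[|\dd Z_m|^2\sum_{l\ge m}|\dd Z_l|^2\Big]\le2 . \]
Now expand each difference $Z_m^k-Z_{m-1}^k$ by the binomial formula and sum:
\[ Z^k=\sum_m kZ_{m-1}^{k-1}\,\dd Z_m
      +\sum_m\binom k2Z_{m-1}^{k-2}(\dd Z_m)^2+\rho,
   \qquad|\rho|\le2^k\delta A . \]
By \eqref{eq:eigen}, the operator $\cS_j+\ii$ annihilates the first sum. The
second sum is absent for $k=1$. Otherwise its terms are martingale
differences, because $\E\zeta_m^2=0$, so its $L^2$ norm is at most
$k^2(\sum_m\E|\dd Z_m|^4)^{1/2}\le k^2\delta$. Since $\cS_j+\ii$ has norm at
most $2$ on $L^2$, the lemma follows.
\end{proof}

\paragraph{Strategy and plan.}
Lemma~\ref{L:walk} is the only preparation needed for Theorems~\ref{T:single}
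and~\ref{T:vector}. Section~\ref{S:aux} serves Theorem~\ref{T:counter} alone.

The counterexample rests on one difference between the two vectors. The Riesz
vector can divide one Hilbert transform among $m$ directions, with size
$m^{-1/2}$ in each. For a suitable norm the dyadic vector essentially cannot,
because the sums $\sum_j\pm\cS_j$ are uniformly bounded. We exploit this for
about $\log d$ values of $m$ at once.

Three ingredients come from earlier work. The summation norm was proposed by
\textsc{Wenzel} \cite{We} to separate the Hilbert transform from martingale
transforms. The dyadic block sums, and the passage from an operator to a
single space, are adapted from \textsc{Lorist} and \textsc{van Neerven}
\cite[Section 2]{LvN}. The way we combine the values of $m$ imitates the
Lorentz space $\ell^{2,1}$, which has a lower $2$-estimate but is not
$2$-concave; see \cite[Section 1.f]{LT} for these notions.

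\section{Auxiliary results}\label{S:aux}

We begin with the usual Calder\'on--Zygmund argument, since we need its
constants.

\begin{lemma}[Change of exponent]\label{L:CZ}
Let $A_1,\dots,A_d$ be linear maps between two finite dimensional normed
spaces, and let $T=\sum_jA_j\cS_j$. For $1<s<r<\infty$,
\[ \|T\|_{s\to s}\le\kappa\|T\|_{r\to r},\qquad
   \|T\|_{s'\to s'}\le\kappa\|T\|_{r'\to r'},\qquad
   \kappa=2\Big(5s'+\frac{s}{r-s}\Big). \]
\end{lemma}

\begin{proof}
The adjoint of $T$ has the same form, so it suffices to prove the first
inequality. Assume $\|T\|_{r\to r}=1$ and let $F$ be a step function. We claim
that $\Pb(|TF|>\lambda)\le5\|F\|_1/\lambda$.

This is trivial if $\|F\|_1>\lambda/2$. Otherwise, consider the maximal dyadic
intervals on which the mean of $|F|$ exceeds $\lambda/2$. Let $G$ be obtained
by replacing $F$ with its mean on each of them. Then $|G|\le\lambda$ and
$\|G\|_1\le\|F\|_1$, so
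$\Pb(|TG|>\lambda)\le\lambda^{-r}\|G\|_r^r\le\|F\|_1/\lambda$. The function
$T(F-G)$ is supported in the parents of these intervals, whose total length is
at most $4\|F\|_1/\lambda$. This proves the claim.

Splitting $F$ at height $\lambda/2$, we get
\[ \Pb(|TF|>\lambda)\le\frac{10}{\lambda}\,
   \E\big[|F|\mathbf 1_{|F|>\lambda/2}\big]
   +\frac{2^r}{\lambda^r}\,\E\big[|F|^r\mathbf 1_{|F|\le\lambda/2}\big]. \]
Integration against $s\lambda^{s-1}\dd\lambda$ gives
$\|TF\|_s^s\le2^s(5s'+\frac s{r-s})\|F\|_s^s\le\kappa^s\|F\|_s^s$.
\end{proof}

The lemma applies to $\vS$, with any norms on its domain and target. Together
with the $L^2$ contractions, it gives for scalar functions
\begin{equation}\label{eq:scalar}
 \|\vS\|_{4/3\to4/3}\le C,\qquad
 \Big\|\sum_j\sigma_j\cS_j\Big\|_{r\to r}\le11r
 \quad(r\ge4,\ \sigma_j=\pm1).
\end{equation}

\paragraph{Norms built from partial sums.}
Let $n\ge d$ be an integer and $N=2^{n-1}$. A \emph{segment} is a set of
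consecutive integers in $\{1,\dots,N\}$. A \emph{block} is a segment of the
form $\{(i-1)2^k+1,\dots,i2^k\}$. There are $n$ generations of blocks, and
each segment is a disjoint union of at most $2n$ blocks. Segments are denoted
by $J$ and blocks by $Q$. For $x\in\R^N$ write $x(J)=\sum_{\nu\in J}x_\nu$ and
\[ |x|_\Sigma=\max_J|x(J)|,\qquad
   |x|_\Delta=\Big(\frac1n\sum_Q|x(Q)|^{4/3}\Big)^{3/4}. \]
The first two inequalities below are immediate, and the third is H\"older's:
\begin{equation}\label{eq:norms}
 |x|_\Sigma\le|x|_{\ell^1},\qquad|x|_\Delta\le|x|_{\ell^1},\qquad
 |x|_\Sigma\le2n|x|_\Delta .
\end{equation}
For $\vec y=(y_1,\dots,y_d)\in(\R^N)^d$ put $w_Q=(\sum_jy_j(Q)^2)^{1/2}$, and
define two norms
\[ \Lambda(\vec y)=\max_J\sum_j|y_j(J)|,\qquad
   \Gamma(\vec y)=\Big(\frac1n\sum_Qw_Q^{4/3}\Big)^{3/4}. \]
In $\Lambda$, all the $y_j$ are tested on one segment. The next lemma lets
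each of them choose its own. Inequalities and maxima of vectors in $\R^d$ are
taken coordinatewise.

\begin{lemma}[Common segments]\label{L:segments}
Let $a=(|y_j|_\Sigma)_j\in\R^d$, $\Lambda=\Lambda(\vec y)$ and
$\Gamma=\Gamma(\vec y)$. Then $|a|_{\ell^\infty}\le\Lambda$ and
$|a|_{\ell^2}\le2n\Gamma$. For each integer $K\ge1$ there are nonnegative
vectors $\alpha,\beta$ with
\[ a\le\alpha+\beta,\qquad|\alpha|_{\ell^1}\le3K\Lambda,\qquad
   |\beta|_{\ell^2}\le3nK^{-1/4}\Gamma . \]
\end{lemma}

\begin{proof}
The first bound is clear, and we may assume $\Gamma>0$. Place the mass
$w_Q^{4/3}$ at the first point of each block $Q$. This defines a measure $\mu$
on $\{1,\dots,N\}$ of total mass $\tau=n\Gamma^{4/3}$. Put
\[ t_j=\sum_{Q:\,w_Q>0}y_j(Q)^2\,w_Q^{-2/3},
   \qquad\text{so that}\qquad\sum_jt_j=\tau . \]
Split a segment $J$ into a family $\mathcal Q$ of at most $2n$ blocks. Two
applications of the Cauchy--Schwarz inequality give
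\begin{equation}\label{eq:CS}
 y_j(J)^2\le t_j\sum_{Q\in\mathcal Q}w_Q^{2/3}\le t_j\sqrt{2n\,\mu(J)} .
\end{equation}
Hence $|a|_{\ell^2}^2\le\sqrt{2n}\,\tau^{3/2}=\sqrt2\,n^2\Gamma^2$.

For $i=1,\dots,K$, mark the first $\nu$ with
$\mu(\{1,\dots,\nu\})\ge i\tau/K$. The marked points and the gaps they leave
partition $\{1,\dots,N\}$ into at most $2K+1\le3K$ segments, which we call
cells. Each gap has mass at most $\tau/K$. Any segment is a disjoint union of
cells and of at most two segments contained in gaps. By \eqref{eq:CS} we may
therefore take
\[ \alpha_j=\sum_{\text{cells }J}|y_j(J)|,\qquad
   \beta_j=2\,(2n\tau/K)^{1/4}\,t_j^{1/2}. \]
Then $|\alpha|_{\ell^1}\le3K\Lambda$ and
$|\beta|_{\ell^2}^2=4\sqrt2\,n^2K^{-1/2}\Gamma^2$.
\end{proof}

\begin{lemma}[Dyadic estimates]\label{L:dyadic}
Let $(F_B)_{B\in\cB}$ be a family of at most $2d$ step functions with values
in $\R^N$. Then
\begin{align}
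 \|\Gamma(\vS F_B)\|_2&\le C\,\big\||F_B|_\Delta\big\|_2
   \qquad(B\in\cB),\label{eq:Gamma}\\
 \big\|\max_B\Lambda(\vS F_B)\big\|_2
   &\le Cn\,\big\|\max_B|F_B|_{\ell^1}\big\|_2 .\label{eq:Lambda}
\end{align}
\end{lemma}

\begin{proof}
Apply the first bound of \eqref{eq:scalar} to each scalar function $F_B(Q)$
and sum over $Q$. This gives \eqref{eq:Gamma} with $L^{4/3}$ in place of
$L^2$. The second inequality of Lemma~\ref{L:CZ}, with $s=2$ and $r=4$,
restores the exponent $2$.

For \eqref{eq:Lambda}, let $r=4n$ and write
\[ \max_B\Lambda(\vS F_B)
   =\max_{B,J,\sigma}\Big|\sum_j\sigma_j\cS_j\big(F_B(J)\big)\Big|,
   \qquad\sigma\in\{\pm1\}^d . \]
Since $d\le n$, there are at most $2d\,N^2\,2^d\le2^r$ triples $(B,J,\sigma)$.
Bound the maximum by the $\ell^r$ norm, and use \eqref{eq:scalar} and
$|F_B(J)|\le|F_B|_{\ell^1}$. The result is
\[ \big\|\max_B\Lambda(\vS F_B)\big\|_r
   \le22r\,\big\|\max_B|F_B|_{\ell^1}\big\|_r . \]
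Lemma~\ref{L:CZ} lowers the exponent from $r$ to $2$, with $\kappa\le22$.
\end{proof}

\section{Proof of the main results}

\subsection{Upper bound for a single Riesz transform}\label{S:single}

\begin{proof}[Proof of Theorem~\ref{T:single}]
Since $\E|\gamma_j|=\sqrt{2/\pi}$, the first inequality follows from
\eqref{eq:rot} and Minkowski's inequality.

For the second, assume $\|\cS_j\|_{p\to p}<\infty$. By (T1) and density it
suffices to treat a trigonometric polynomial on the circle, with coefficients
in $X$:
\[ f(z)=a_0+\sum_{k\ge1}\big(a_k\operatorname{Re}z^k
        +b_k\operatorname{Im}z^k\big),\qquad
   \cH f(z)=\sum_{k\ge1}\big(a_k\operatorname{Im}z^k
        -b_k\operatorname{Re}z^k\big). \]
Take $Z$ from Lemma~\ref{L:walk}, and put $F_\omega=f(\omega Z)$ for
$|\omega|=1$. The operator $\cS_j$ is real and annihilates constants.
Multiplying the estimate of the lemma by $\omega^k$ and taking real and
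imaginary parts, we find
\[ \E\,|\cS_jF_\omega-(\cH f)(\omega Z)|_X=O(\delta),
   \quad\text{uniformly in }\omega . \]
The function $\Phi(x)=\min(|x|_X,\|\cH f\|_\infty)^p$ is Lipschitz on $X$. It
is at most $|x|_X^p$, with equality on the range of $\cH f$. Therefore
\[ \E\,|(\cH f)(\omega Z)|_X^p\le\E\,\Phi(\cS_jF_\omega)+O(\delta)
   \le\|\cS_j\|_{p\to p}^p\,\E\,|f(\omega Z)|_X^p+O(\delta). \]
Average over $\omega$. Because $|Z|=1$, this gives
$\|\cH f\|_p^p\le\|\cS_j\|_{p\to p}^p\|f\|_p^p+O(\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{Upper bound for the Riesz vector}

\begin{proof}[Proof of Theorem~\ref{T:vector}]
Theorem~\ref{T:single} gives $\|\cH\|_{p\to p}\le\|\vS\|_{p\to p}$. By
\eqref{eq:rot}, Minkowski's inequality and $\E|\gamma|\le\sqrt d$, we also
have $\|\vR\|_{p\to p}\le\sqrt{\pi d/2}\,\|\cH\|_{p\to p}$. This proves the
bound with $\sqrt d$.

By \eqref{eq:CR}, $\eps_j=\cS_j(\eps_j^+-\eps_j^-)$ for $1\le j\le d$, and
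$|\eps_j^+-\eps_j^-|=1$. Antisymmetry then gives
$|\E[\eps_jF]|_X\le\E|\cS_jF|_X$ for every step function $F$. Hence
\begin{equation}\label{eq:proj}
 \Big(\sum_j|\E[\eps_jF]|_X^2\Big)^{1/2}\le\|\vS\|_{p\to p}\|F\|_p .
\end{equation}
Realize the Gaussian vector as $\gamma_j=\eps_j\rho_j$, where the moduli
$\rho_j$ are independent of the tosses. Fix $x$, put
$G(\gamma)=\cH_\gamma f(x)$, and let $a$ be a nonnegative unit vector of
$\R^d$. Apply the Cauchy--Schwarz inequality and \eqref{eq:proj} for fixed
$\rho$, and then H\"older's inequality in $\rho$:
\[ \sum_ja_j\,|\E[\gamma_jG]|_X\le\|\vS\|_{p\to p}\,
   \Big\|\Big(\sum_ja_j^2\rho_j^2\Big)^{1/2}\Big\|_{p'}\,
   (\E|G|_X^p)^{1/p}. \]
By the triangle inequality in $L^{q/2}$, the middle factor is at most
$\|\gamma_1\|_q\le\sqrt q$. Taking the supremum over $a$ and using
\eqref{eq:rot}, we obtain
\[ |\vR f(x)|_{\ell^2(X)}\le\sqrt{\pi q/2}\;\|\vS\|_{p\to p}\,
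   \big(\E|\cH_\gamma f(x)|_X^p\big)^{1/p}. \]
It remains to take the $L^p$ norm in $x$.
\end{proof}

\subsection{Failure of the linear bound}

\paragraph{The space.}
Let $d\ge16$, let $L$ be the largest integer with $D:=16^L\le d$, and use the
norms of Section~\ref{S:aux} with $n=d^2$. For $1\le l\le L$, let $\Pi_l$ be a
partition of $\{1,\dots,D\}$ into $16^l$ sets of equal size. The family
$\cB=\Pi_1\cup\dots\cup\Pi_L$ has at most $2d$ members. For
$x=(x_B)_{B\in\cB}$ with $x_B\in\R^N$, define the norms
\begin{align*}
 |x|_U&=\max_B|x_B|_{\ell^1},&
 |x|_Y&=\sum_{l=1}^L4^{-l}\max_{B\in\Pi_l}|x_B|_\Sigma,\\
 |x|_V&=\max_B|x_B|_\Delta,&
 |x|_W&=\min_{x=u+v}\big(|u|_U+d\,|v|_V\big).
\end{align*}
The space $X$ is $(\R^N)^{\cB}$ with the norm $|x|_X=\max(|x|_Y,|x|_W)$. From
\eqref{eq:norms},
\begin{equation}\label{eq:compare}
 |x|_X\le|x|_U,\qquad|x|_Y\le n|x|_V,\qquad|x|_V\le|x|_W\le d\,|x|_V .
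\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
We show that, for this space,
\begin{equation}\label{eq:goal}
 \|\vR\|_{p\to p}\ge nL/10,\qquad\|\vS\|_{2\to2}\le Cn\sqrt L .
\end{equation}
The theorem follows, since $L$ is comparable to $\log d$ and
Lemma~\ref{L:CZ} gives $\|\vS\|_{p\to p}\le C_p\|\vS\|_{2\to2}$.

\medskip\noindent\emph{Step 1: the Riesz vector.}
Let $\phi:\T\to\R^N$ be equal to the $\nu$-th unit vector on
$[(\nu-1)/N,\nu/N)$. For multiples $\theta_1<\theta_2$ of $1/N$ in $[0,1]$,
the sum of the coordinates of $\phi$ over the corresponding segment is
$\mathbf 1_{[\theta_1,\theta_2)}$, and
\[ \cH\mathbf 1_{[\theta_1,\theta_2)}(\theta)=\frac1\pi\log
   \left|\frac{\sin\pi(\theta-\theta_1)}{\sin\pi(\theta-\theta_2)}\right| . \]
Given $\theta$, choose $\theta_2-\theta_1=1/2$ with one endpoint within
$1/(2N)$ of $\theta$. Since $n\ge256$, we get for almost every $\theta$
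\[ |\cH\phi(\theta)|_\Sigma\ge\frac1\pi\log\cot\frac{\pi}{2N}
   \ge\frac1\pi\log\frac N2\ge\frac n5 . \]
Define $f:\T^d\to X$ by $f_B(t)=\phi(\sum_{k\in B}t_k)$. Then
$|f|_X\le|f|_U=1$. The spectrum of $f_B$ consists of multiples of the
indicator vector of $B$. Hence, for $j\in B\in\Pi_l$,
\[ \cR_jf_B(t)=(\#B)^{-1/2}\,(\cH\phi)\Big(\sum_{k\in B}t_k\Big),
   \qquad(\#B)^{-1/2}=4^lD^{-1/2}. \]
Each $j\le D$ lies in one set of each partition, so
$|\cR_jf|_Y\ge LD^{-1/2}n/5$. Thus $|\vR f|_{\ell^2(X)}\ge nL/5$ almost
everywhere. Subtracting the mean of $f$ leaves $\vR f$ unchanged and produces
a function bounded by $2$. Now (T2) gives the first half of \eqref{eq:goal}.

\medskip\noindent\emph{Step 2: the dyadic vector from $U$ to $Y$.}
Let $F=(F_B)_B$ be a step function with $\|F\|_{L^2(U)}=1$. At each point of
$I_0$ define the vectors and numbers
\[ b_l=4^{-l}\max_{B\in\Pi_l}\big(|\cS_jF_B|_\Sigma\big)_{j}\in\R^d,\qquad
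   \Lambda=\max_{B\in\cB}\Lambda(\vS F_B),\qquad
   \Gamma_l^2=16^{-l}\sum_{B\in\Pi_l}\Gamma(\vS F_B)^2 . \]
Lemma~\ref{L:dyadic} and \eqref{eq:norms} give $\E\Lambda^2\le Cn^2$ and
$\E\Gamma_l^2\le C$.

Apply Lemma~\ref{L:segments} to $\vS F_B$ for each of the $16^l$ sets
$B\in\Pi_l$, obtaining vectors $\alpha_B,\beta_B$. Put
$\alpha_l=4^{-l}\max_B\alpha_B$ and $\beta_l=4^{-l}\max_B\beta_B$, so that
$b_l\le\alpha_l+\beta_l$. We bound maxima by sums in $\ell^1$, and by sums of
squares in $\ell^2$. This gives
\[ |b_l|_{\ell^\infty}\le4^{-l}\Lambda,\qquad
   |b_l|_{\ell^2}\le2n\Gamma_l,\qquad
   |\alpha_l|_{\ell^1}\le3K\,4^l\Lambda,\qquad
   |\beta_l|_{\ell^2}\le3nK^{-1/4}\Gamma_l . \]
For $0\le k\le L-l$, the choice $K=2^k$ yields
\[ b_l\cdot b_{l+k}
   \le|\alpha_l|_{\ell^1}|b_{l+k}|_{\ell^\infty}
      +|\beta_l|_{\ell^2}|b_{l+k}|_{\ell^2}
   \le3\cdot2^{-k}\Lambda^2+6\cdot2^{-k/4}n^2\,\Gamma_l\Gamma_{l+k}. \]
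The expectation of the right side is at most $Cn^2\,2^{-k/4}$. Since
$\sum_j|\cS_jF|_Y^2=|b_1+\dots+b_L|_{\ell^2}^2$, we can sum over $k$ and $l$.
By homogeneity, every step function satisfies
\begin{equation}\label{eq:UY}
 \|\vS F\|_{L^2(\ell^2(Y))}\le Cn\sqrt L\,\|F\|_{L^2(U)} .
\end{equation}

\medskip\noindent\emph{Step 3: the dyadic vector on $X$.}
For each $j$ we have $|\cS_jF|_V^2\le\sum_B\Gamma(\vS F_B)^2$. There are $d$
indices $j$ and at most $2d$ sets $B$, so \eqref{eq:Gamma} gives
\begin{equation}\label{eq:VV}
 \|\vS F\|_{L^2(\ell^2(V))}\le Cd\,\|F\|_{L^2(V)} .
\end{equation}
Let $F$ be a step function with $\|F\|_{L^2(X)}=1$. Choose a minimizing
decomposition for each value of $F$. This writes $F=u+v$, with step functions
satisfying $\|u\|_{L^2(U)}\le1$ and $d\,\|v\|_{L^2(V)}\le1$. By
\eqref{eq:compare}, \eqref{eq:UY} and \eqref{eq:VV},
\begin{align*}
 \|\vS F\|_{L^2(\ell^2(Y))}
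  &\le\|\vS u\|_{L^2(\ell^2(Y))}+n\,\|\vS v\|_{L^2(\ell^2(V))}
   \le Cn\sqrt L+Cn,\\
 \|\vS F\|_{L^2(\ell^2(W))}
  &\le d\,\|\vS F\|_{L^2(\ell^2(V))}\le Cd^2\|F\|_{L^2(V)}\le Cn .
\end{align*}
These two estimates give the second half of \eqref{eq:goal}.
\end{proof}

\end{document}
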